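\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Center}{\mathbf{Z}}
\newcommand{\Centralizer}{\mathbf{C}}
\newcommand{\Normalizer}{\mathbf{N}}

\begin{document}

\title[The $5/8$ theorem for classes of $\pi$-elements]
{A short proof of the $5/8$ theorem\\ for conjugacy classes of
$\pi$-elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a finite group $G$ has more than $(5/8)|G|_{\pi}$
conjugacy classes of $\pi$-elements, where $\pi$ is a set of primes.
Mar\'oti and Nguyen proved that the maximal $\pi$-subgroups of $G$
then form a single conjugacy class of abelian Hall $\pi$-subgroups,
and that the number of classes of $\pi$-elements is $|G|_{\pi}$ or
$(2/3)|G|_{\pi}$. We prove all of this by one induction on $|\pi|$.
Beyond Sylow's theorems and orbit counting, the only result quoted is
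Burnside's normal $p$-complement theorem.
\end{abstract}
\maketitle

\section{Introduction}

All groups in this note are finite. If a group $G$ has $k(G)$
conjugacy classes, then $d(G)=k(G)/|G|$ is its commuting probability.
By a well-known result of Gustafson~\cite{Gustafson}, this exceeds
$5/8$ only for abelian groups.

Given a set of primes $\pi$, write $k_{\pi}(G)$ for the number of
classes of $G$ which consist of $\pi$-elements, and $|G|_{\pi}$ for
the largest divisor of $|G|$ with all its prime factors in $\pi$. A
Hall $\pi$-subgroup is a subgroup of order $|G|_{\pi}$. Mar\'oti and
Nguyen introduced the ratio $d_{\pi}(G)=k_{\pi}(G)/|G|_{\pi}$ and
extended Gustafson's result to it. Our aim is to give a short and
elementary proof of their theorem.

\begin{thm}[Mar\'oti and Nguyen; Theorem 1 of \cite{MN}]
\label{main}
If $d_{\pi}(G)>5/8$ for a finite group $G$ and a set of primes $\pi$,
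then the following hold.
\begin{enumerate}
\item[\textup{(1)}] Hall $\pi$-subgroups of $G$ exist, any two are
conjugate, and each $\pi$-subgroup of $G$ is contained in one of
them.
\item[\textup{(2)}] The Hall $\pi$-subgroups of $G$ are abelian.
\item[\textup{(3)}] $d_{\pi}(G)\in\{1,2/3\}$.
\end{enumerate}
\end{thm}

The proof in~\cite{MN} restricts the non-abelian composition factors
of $G$ by an inequality of Fulman and Guralnick, finds an abelian
Hall subgroup by an averaging argument, and then treats conjugacy and
containment separately. It uses Hall's theorem for $\pi$-solvable
groups and the Schur--Zassenhaus theorem.

Later papers work under weaker hypotheses, with deeper tools.
Tong-Viet~\cite[Theorems C and E]{TV} obtained a normal
$\pi$-complement when $2\in\pi$ and $d_{\pi}(G)>1/2$, and also when
the least prime $p$ in $\pi$ is odd and $d_{\pi}(G)>(p+1)/(2p)$. His
paper uses Glauberman's $Z^{*}$-theorem and its analogue for odd
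primes. Hung, Mar\'oti and Mart\'inez~\cite[Theorem 1.1]{HMM} found
an abelian Hall $\pi$-subgroup whenever
$d_{\pi}(G)>(p^{2}+p-1)/p^{3}$ for the least prime $p$ in $\pi$.
With a theorem of Wielandt~\cite{Wielandt} this gives parts (1)
and~(2) above. Their proof relies on~\cite{TV} if $2\in\pi$ and on
the classification of finite simple groups otherwise.

The proof below uses none of these results, and involves neither
composition factors nor $\pi$-solvability. We remove from $\pi$ a
prime $p\neq3$, for which $G$ must have a normal $p$-complement. The
bound on $d_{\pi\setminus\{p\}}$ is inherited by a suitable
centralizer in this complement, so the induction hypothesis applies
there as well as in $G$. A single fixed point argument then gives
existence, conjugacy and containment together, and parts (2) and~(3)
follow in a few lines.

Several ingredients come from earlier work, although we prove them
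here. Parts (1) and~(2) of Proposition~\ref{count} are in
\cite[Proposition 5]{MN} and its proof, where the argument is
attributed to Robinson. Proposition~\ref{oneprime} is also contained
in~\cite{MN}, which studies the same group action; we replace the
separate treatment of $p=2$, $p=3$ and $p\geq5$ by one inequality.
The passage from part~(1) of the theorem to part~(2) is as in
\cite[Lemma 3.1 and Theorem 3.2]{HMM}. The fixed point argument is
modelled on the standard construction of invariant Sylow subgroups
under coprime action, and what it yields is a special case of
P.~Hall's extension theorem~\cite[Theorem D5]{Hall}, which is also
applied in~\cite{HMM}. The contribution of this note is the induction
that combines these ideas.

\section{Proof of Theorem \ref{main}}

Primes not dividing $|G|$ play no role, so we take all sets of primes
to be finite. The empty set is allowed, with $d_{\emptyset}(G)=1$. We
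abbreviate $k_{\{p\}}$ and $d_{\{p\}}$ to $k_{p}$ and $d_{p}$.

We begin with the one result that we quote. A normal $p$-complement
of $G$ is a normal subgroup of index $|G|_{p}$. It contains every
subgroup of $G$ of order prime to $p$.

\begin{prop}[Burnside; Theorem 5.13 of \cite{Isaacs}]
\label{Burnside}
Let $P$ be a Sylow $p$-subgroup of $G$. If
$\Normalizer_{G}(P)=\Centralizer_{G}(P)$, then $G$ has a normal
$p$-complement.
\end{prop}

Next we collect the counting facts that we need.

\begin{prop}
\label{count}
Let $G$ be a group and $\pi$ a set of primes.
\begin{enumerate}
\item[\textup{(1)}] If $p\in\pi$ and $\mu=\pi\setminus\{p\}$, then
$k_{\pi}(G)=\sum_{x}k_{p}(\Centralizer_{G}(x))$, where $x$ runs over
representatives of the classes of $\mu$-elements of $G$.
\item[\textup{(2)}] $d_{\pi}(G)\leq d_{\mu}(G)$ for every
$\mu\subseteq\pi$.
\item[\textup{(3)}] If $d_{\pi}(G)>5/8$ and a subgroup $M$ meets
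every class of $\pi$-elements of $G$, then $d_{\pi}(M)>5/8$. If
moreover $M$ is a $\pi$-group, then it is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
A $\pi$-element is uniquely a product of a $\mu$-element and a
$p$-element which commute. So it is conjugate to an element $xy$,
where $x$ is a uniquely determined representative and $y$ is a
$p$-element of $\Centralizer_{G}(x)$. Two such elements $xy$ and
$xy'$ are conjugate in $G$ exactly when $y$ and $y'$ are conjugate in
$\Centralizer_{G}(x)$. This proves~(1).

By Sylow's theorems each summand in~(1) is at most $|G|_{p}$. Hence
$d_{\pi}(G)\leq d_{\pi\setminus\{p\}}(G)$, and (2) follows by
removing primes one at a time.

In~(3) we have $k_{\pi}(M)\geq k_{\pi}(G)$ and
$|M|_{\pi}\leq|G|_{\pi}$, so $d_{\pi}(M)>5/8$. The last assertion is
Gustafson's: if $M$ is non-abelian with centre $Z$, then $M/Z$ is not
cyclic, so $|Z|\leq|M|/4$ and
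$k(M)\leq|Z|+(|M|-|Z|)/2\leq(5/8)|M|$.
\end{proof}

The case of a single prime shows why $3$ is exceptional.

\begin{prop}
\label{oneprime}
Let $p$ be a prime with $d_{p}(G)>5/8$. Then either $d_{p}(G)=1$ and
$G$ has a normal $p$-complement, or $p=3$ and $d_{p}(G)=2/3$.
\end{prop}

\begin{proof}
A Sylow $p$-subgroup $P$ of $G$ is abelian by
Proposition~\ref{count}(3). We recall Burnside's fusion argument. If
$u$ and $u^{g}$ lie in $P$, where $g\in G$, then $P$ and $P^{g}$ are
Sylow $p$-subgroups of $\Centralizer_{G}(u^{g})$. Thus $P^{gc}=P$ for
some $c\in\Centralizer_{G}(u^{g})$, and $u^{g}=u^{gc}$. It follows
that $k_{p}(G)$ is the number of orbits on $P$ of
$X=\Normalizer_{G}(P)/\Centralizer_{G}(P)$. The order $n$ of $X$ is
prime to $p$. If $n=1$, then the first alternative holds by
Proposition~\ref{Burnside}.

Let $n>1$, and let $m$ be the least value of
$|P:\Centralizer_{P}(x)|$ for $1\neq x\in X$. Then $m$ is a power of
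$p$ and $m>1$. The orbit counting lemma gives
\[
\frac58<d_{p}(G)
=\frac1n\sum_{x\in X}\frac{1}{|P:\Centralizer_{P}(x)|}
\leq 1-\Bigl(1-\frac1m\Bigr)\Bigl(1-\frac1n\Bigr).
\]
The right-hand side is at most $5/8$ if $m\geq4$ or $n\geq4$. As $m$
and $n$ are coprime, we get $\{m,n\}=\{2,3\}$. Now $X$ has prime
order, so its non-identity elements all have the same fixed points.
The last inequality is therefore an equality, and $d_{p}(G)=2/3$. If
$(m,n)=(2,3)$, then $P$ is a $2$-group whose $|P|/2$ non-fixed
elements fall into orbits of length $3$, which is impossible. So
$m=3$ and $p=3$.
\end{proof}

We now prove Theorem~\ref{main}, for all groups at once, by induction
on $|\pi|$. The case $\pi=\emptyset$ is trivial, and the case
$\pi=\{3\}$ follows from Sylow's theorems and
Propositions~\ref{count}(3) and~\ref{oneprime}. In any other case
choose $p\in\pi$ with $p\neq3$ and put $\mu=\pi\setminus\{p\}$. By
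Proposition~\ref{count}(2), both $d_{\mu}(G)$ and $d_{p}(G)$ exceed
$5/8$. So the conclusions of the theorem hold for $G$ and $\mu$ by
induction. Also, by Proposition~\ref{oneprime}, $d_{p}(G)=1$ and $G$
has a normal $p$-complement $K$.

Fix a Hall $\mu$-subgroup $A$ of $G$ and a Sylow $p$-subgroup $P$ of
$\Normalizer_{G}(A)$. Then $H=AP$ is a $\pi$-subgroup of $G$. We
claim that \emph{every $\pi$-subgroup $L$ of $G$ has a conjugate
inside $H$.}

The subgroup $R=L\cap K$ is a normal $\mu$-subgroup of $L$, and
$L=RS$ for a Sylow $p$-subgroup $S$ of $L$. Let $\Omega$ be the set
of Hall $\mu$-subgroups of $G$ containing $R$. By induction $\Omega$
is non-empty and its members are abelian, so they lie in
$C=\Centralizer_{K}(R)$. Each of them meets every class of
$\mu$-elements of $G$, and so $d_{\mu}(C)>5/8$ by
Proposition~\ref{count}(3). The induction hypothesis therefore
applies to $C$ and $\mu$. Since the members of $\Omega$ are Hall
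$\mu$-subgroups of $C$, the conjugation action of $C$ on $\Omega$ is
transitive. Hence $|\Omega|$ divides $|K|$ and is prime to $p$.

The $p$-group $S$ normalizes $R$, so it also acts on $\Omega$, and it
must fix a member. This member is conjugate to $A$ in $G$. After
replacing $L$, $R$ and $S$ by their conjugates under a suitable
element, we have $R\leq A$ and $S\leq\Normalizer_{G}(A)$. By Sylow's
theorems $S^{g}\leq P$ for some $g\in\Normalizer_{G}(A)$. Then
$L^{g}=R^{g}S^{g}\leq AP=H$, as claimed.

Applied to a Sylow $q$-subgroup of $G$ for each $q\in\pi$, the claim
shows that $|H|=|G|_{\pi}$. Thus $H$ is a Hall $\pi$-subgroup, and
the claim gives all of part~(1). Applied to cyclic subgroups, it
shows that $H$ meets every class of $\pi$-elements of $G$. So $H$ is
abelian by Proposition~\ref{count}(3), which gives part~(2).

For part~(3), choose the representatives $x$ in
Proposition~\ref{count}(1) inside $A$. As $H$ is an abelian Hall
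$\pi$-subgroup, $P$ is a Sylow $p$-subgroup of $G$ contained in each
$\Centralizer_{G}(x)$. Distinct elements of $P$ are not conjugate in
$G$, because $d_{p}(G)=1$. Therefore $k_{p}(\Centralizer_{G}(x))=|P|$
for every $x$, and $k_{\pi}(G)=k_{\mu}(G)|P|$. We conclude that
$d_{\pi}(G)=d_{\mu}(G)$, which is $1$ or $2/3$ by induction. \qed

\end{document}
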